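# A short proof that generic universally rigid frameworks have a maximal-rank positive semidefinite stress

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gortler and Thurston proved that a generic universally rigid framework on $n\ge d+2$ vertices in $\mathbb R^d$ has a positive semidefinite equilibrium stress matrix of rank $n-d-1$. We give a short proof. One separating hyperplane and one nearest-point projection produce such a stress at configurations arbitrarily close to the given one. Genericity then transfers the property to the given configuration. The argument also proves the conjecture of Chen, Connelly, Gortler, Nixon and Theran that universally rigid tensegrities are limits of super stable ones.

## 1. Introduction

Let $G$ be a graph with vertices $1,\dots,n$ and edge set $E$. A *configuration* in $\mathbb R^d$ is a matrix $p\in\mathbb R^{n\times d}$ whose rows are the points $p_1,\dots,p_n$. It is *generic* if its entries are algebraically independent over $\mathbb Q$. The framework $(G,p)$ is *universally rigid* if every configuration with the same edge lengths, in any dimension, is congruent to $p$.

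For $\omega\in\mathbb R^E$ put
$$\Omega(\omega)=\sum_{ij\in E}\omega_{ij}\,(e_i-e_j)(e_i-e_j)^{\mathsf T}.$$
These are exactly the symmetric matrices that have zero row sums and vanish on non-edges. Such a matrix is an *equilibrium stress matrix* of $(G,p)$ if $\Omega(\omega)p=0$. We abbreviate "positive semidefinite" to PSD.

**Theorem 1** (Gortler–Thurston [9, Theorem 1]). *Let $p$ be a generic configuration of $n\ge d+2$ points in $\mathbb R^d$. If $(G,p)$ is universally rigid, then it has a PSD equilibrium stress matrix of rank $n-d-1$.*

### Previous work

The converse of Theorem 1 goes back to Connelly [7]; see also Alfakih [2]. Alfakih conjectured Theorem 1 and showed that it fails without genericity [1, 2]. Connelly and Gortler [8] characterized universal rigidity of arbitrary frameworks, using a sequence of stresses in place of a single one.

The proof in [9] rests on Asplund's theorem [3] that the $k$-exposed points of a closed convex set are dense in its $k$-extreme points. To apply it, Gortler and Thurston use the facial structure of the PSD cone, analyze how faces behave under projection, and show that the projected point is locally generic among the $k$-extreme points of the image. The dimension theory of semialgebraic sets then shows that this point is $k$-exposed.

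Oba and Tanigawa [11] extended Theorem 1 to tensegrities, quoting the convexity results of [9] for the central step. I know of no earlier proof that avoids this machinery.

### What is new

The main contribution is the proof of Theorem 1, which is complete in Sections 2 and 3. It uses no faces, extreme or exposed points, local genericity, or semialgebraic dimension. Beyond linear algebra and compactness, it needs two textbook facts.

* **Separation.** If a point lies outside a closed convex cone in $\mathbb R^m$, then some linear functional is nonnegative on the cone and negative at the point.
* **Tarski–Seidenberg** [4, Chapter 2]. Let $K$ be a subfield of $\mathbb R$. If membership in a subset of $\mathbb R^{a+c}$ is determined by the signs ($+$, $0$ or $-$) of finitely many polynomials over $K$, then the same holds for its projection to $\mathbb R^a$.

The original proof also depends on both facts.

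Section 4 gives two further applications. The first proves Conjecture 2.2 of Chen, Connelly, Gortler, Nixon and Theran [6], which to my knowledge was open, and recovers the generic tensegrity theorem of [11]. The second recovers the strict complementarity theorem for semidefinite programs in [9].

### Sources of the ideas

The plan of proving a density statement and then using genericity comes from [9]. The translation to Gram matrices is standard; see [12]. Step 1 below is a standard duality argument. Step 2 is an elementary case of the Brøndsted–Rockafellar principle [5], that an almost supporting functional is close to one that exactly supports at a nearby point. We prove it directly by projecting onto a cone, as in Moreau's decomposition [10]. The new observation is that these two steps give lower bounds on the primal and dual ranks at once, which forces both ranks to be the right ones.

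## 2. An approximation lemma

Let $\mathbb S^N$ be the space of real symmetric $N\times N$ matrices, with inner product $\langle Z,X\rangle=\operatorname{tr}ZX$ and the associated norm. Write $X\succeq Y$ if $X-Y$ is PSD.

For $X,Z\succeq0$ we have $\langle Z,X\rangle=\|Z^{1/2}X^{1/2}\|^2$. Hence $\langle Z,X\rangle\ge0$, with equality only if $ZX=0$. Conversely, if $Z\in\mathbb S^N$ satisfies $\langle Z,X\rangle\ge0$ for all $X\succeq0$, then taking $X=vv^{\mathsf T}$ shows that $Z\succeq0$.

**Lemma 2.** *Let $A:\mathbb S^N\to\mathbb R^m$ be linear, with adjoint $A^*$. Suppose that $X_0$ is the only PSD solution of $A(X)=b$, and let $r=\operatorname{rank}X_0$. Then there are PSD matrices $X_k\to X_0$ and PSD matrices $Z_k=A^*\omega_k$ such that*
$$Z_kX_k=0,\qquad \operatorname{rank}X_k=r,\qquad \operatorname{rank}Z_k=N-r.$$

*Proof.* If $Y\succeq0$ and $A(Y)=0$, then $X_0+Y$ is a PSD solution, so $Y=0$. Thus $|A(Y)|$ has a positive minimum over the PSD matrices of norm one. It follows that a sequence of PSD matrices is bounded whenever its image under $A$ is bounded. Passing to convergent subsequences, we see that the cone $\{A(X):X\succeq0\}$ is closed, and that
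$$X_k\succeq0\ \text{ and }\ A(X_k)\to b\quad\Longrightarrow\quad X_k\to X_0. \tag{1}$$

Let $\Pi$ be the orthogonal projection onto $\ker X_0$, and fix $\varepsilon>0$.

**Step 1: separate.** The convex cone
$$\{(A(X),\langle\Pi,X\rangle):X\succeq0\}\subset\mathbb R^m\times\mathbb R$$
is closed, by the same boundedness property. It does not contain $(b,\varepsilon^2)$, because $A(X)=b$ forces $X=X_0$, and $\langle\Pi,X_0\rangle=0$. Separation gives $w\in\mathbb R^m$ and $s\in\mathbb R$ with
$$\langle w,A(X)\rangle\ge s\langle\Pi,X\rangle\quad\text{for all }X\succeq0,\qquad \langle w,b\rangle<s\varepsilon^2.$$
Taking $X=X_0$ gives $\langle w,b\rangle\ge0$, so $s>0$. Rescale so that $s=1$. Then
$$A^*w\succeq\Pi,\qquad \langle w,b\rangle<\varepsilon^2. \tag{2}$$

**Step 2: project.** Choose $X\succeq0$ minimizing $|A(X)-b+w|^2$. The minimum is attained because $\{A(X):X\succeq0\}$ is closed. Put
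$$\omega=w+A(X)-b,\qquad Z=A^*\omega .$$
The gradient of the objective at $X$ is $2Z$. Differentiating along $X+tY$, for $t\ge0$ and $Y\succeq0$, gives $\langle Z,Y\rangle\ge0$. Differentiating along $(1+t)X$, for $|t|<1$, gives $\langle Z,X\rangle=0$. Hence
$$Z\succeq0,\qquad ZX=0.$$
Since $\omega-w=A(X)-b$ and $b=A(X_0)$, we get from (2) that
$$|\omega-w|^2=\langle\omega-w,\,A(X)-b\rangle
=\underbrace{\langle Z,X\rangle}_{=0}-\underbrace{\langle Z,X_0\rangle}_{\ge0}-\underbrace{\langle A^*w,X\rangle}_{\ge0}+\langle w,b\rangle<\varepsilon^2 .$$
Thus
$$|A(X)-b|=|\omega-w|<\varepsilon. \tag{3}$$

**Step 3: count ranks.** Let $X_k,\omega_k,Z_k$ be the objects obtained with $\varepsilon=1/k$. By (1) and (3), $X_k\to X_0$. Hence $\operatorname{rank}X_k\ge r$ for large $k$. By (2) and (3),
$$Z_k\succeq\Pi-\frac{\|A^*\|}{k}\,I,$$
where $\|A^*\|$ is the operator norm. So for large $k$ the quadratic form $Z_k$ is positive definite on $\ker X_0$, and $\operatorname{rank}Z_k\ge N-r$.

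On the other hand, $Z_kX_k=0$ gives $\operatorname{rank}X_k+\operatorname{rank}Z_k\le N$. Both lower bounds are therefore equalities. Discard the finitely many small $k$. ∎

The vectors $\omega_k$ may be unbounded, so we cannot simply pass to a limit. Genericity supplies this last step.

## 3. Proof of Theorem 1

Let $\mathbf 1\in\mathbb R^n$ be the all-ones vector. The symmetric $n\times n$ matrices with zero row sums are the symmetric operators on $\mathbf 1^\perp$, extended by zero on $\mathbf 1$. An orthonormal basis of $\mathbf 1^\perp$ identifies them with $\mathbb S^{n-1}$. On this space define
$$A(X)=\big((e_i-e_j)^{\mathsf T}X(e_i-e_j)\big)_{ij\in E},\qquad\text{so that}\qquad A^*\omega=\Omega(\omega).$$
The PSD matrices in this space are the Gram matrices $QQ^{\mathsf T}$ of configurations $Q$, in any dimension, with centroid at the origin. The vector $A(QQ^{\mathsf T})$ lists the squared edge lengths of $Q$. Two centered configurations are congruent exactly when their Gram matrices agree.

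Write $p=P+\mathbf 1c^{\mathsf T}$, where $c$ is the centroid. Since $p$ affinely spans $\mathbb R^d$, the matrix $P$ has rank $d$. Put $X_0=PP^{\mathsf T}$ and $b=A(X_0)$. Universal rigidity says that $X_0$ is the only PSD solution of $A(X)=b$.

Lemma 2 gives $X_k\to X_0$ and PSD matrices $\Omega(\omega_k)$ of rank $n-d-1$ with $\Omega(\omega_k)X_k=0$. The configurations
$$p^{(k)}=X_kP(P^{\mathsf T}P)^{-1}+\mathbf 1c^{\mathsf T} \tag{4}$$
converge to $p$ and satisfy $\Omega(\omega_k)p^{(k)}=0$. So they lie in the set
$$T=\{q\in\mathbb R^{n\times d}:\ \exists\,\omega\ \text{ with }\ \Omega(\omega)\succeq0,\ \operatorname{rank}\Omega(\omega)=n-d-1,\ \Omega(\omega)q=0\}.$$

Semidefiniteness and rank are determined by the signs of minors. By Tarski–Seidenberg, membership in $T$ is therefore determined by the signs of finitely many nonzero polynomials over $\mathbb Q$. None of them vanishes at the generic point $p$, so each has the same sign at $p$ as at $p^{(k)}$ for large $k$. Hence $p\in T$. ∎

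## 4. Further consequences of the lemma

### Tensegrities

A *tensegrity* $(G,\sigma,p)$ is a framework in which each edge $e$ is a cable ($\sigma_e=1$), a strut ($\sigma_e=-1$) or a bar ($\sigma_e=0$). Cables may not lengthen, struts may not shorten, and bars keep their length. The tensegrity is *universally rigid* if every configuration obeying these constraints, in any dimension, is congruent to $p$.

We work in the affine span of $p$, so we assume that $p$ affinely spans $\mathbb R^d$. The tensegrity is *super stable* if both of the following hold.

1. It has a PSD equilibrium stress matrix $\Omega(\omega)$ of rank $n-d-1$, with $\sigma_e\omega_e>0$ on every cable and strut.
2. Its edge directions lie on no conic at infinity. That is, no nonzero $C\in\mathbb S^d$ satisfies $(p_i-p_j)^{\mathsf T}C(p_i-p_j)=0$ for all $ij\in E$.

**Theorem 3.** *Let $(G,\sigma,p)$ be a universally rigid tensegrity that affinely spans $\mathbb R^d$. Then there are configurations $p^{(k)}\to p$ in $\mathbb R^d$ such that every $(G,\sigma,p^{(k)})$ is super stable. If $p$ is generic, then $(G,\sigma,p)$ is itself super stable.*

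When there are no bars, the first assertion is Conjecture 2.2 of [6]. In that case our stress is nonzero on every edge, so it does not matter whether condition 2 counts all edges or only stressed ones. The second assertion is due to Oba and Tanigawa [11], whose use of slack variables we follow.

*Proof.* Keep $A,P,X_0,b$ from Section 3, and let $F$ be the set of cables and struts. For a symmetric operator
$$\widehat X=\begin{pmatrix}X&Y\\Y^{\mathsf T}&S\end{pmatrix}\quad\text{on }\ \mathbf 1^\perp\oplus\mathbb R^F,$$
put $\widehat A(\widehat X)_e=A(X)_e+\sigma_eS_{ee}$ for $e\in F$, and $\widehat A(\widehat X)_e=A(X)_e$ for bars.

Suppose that $\widehat X\succeq0$ and $\widehat A(\widehat X)=b$. Since $S_{ee}\ge0$, the block $X$ is the Gram matrix of a configuration obeying the constraints, so $X=X_0$. Then every $S_{ee}$ is zero, and semidefiniteness forces $S=0$ and $Y=0$. Thus $X_0\oplus0$ is the only PSD solution.

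Lemma 2 gives $\widehat X_k\to X_0\oplus0$ and vectors $\omega_k$ such that
$$\widehat A^*\omega_k=\Omega(\omega_k)\oplus\operatorname{diag}(\sigma_e\omega_{k,e})_{e\in F}$$
is PSD, annihilates $\widehat X_k$, and has a $d$-dimensional kernel in $\mathbf 1^\perp\oplus\mathbb R^F$.

The upper left blocks $X_k$ of $\widehat X_k$ satisfy $\Omega(\omega_k)X_k=0$. They converge to $X_0$, so they have rank at least $d$ for large $k$. The summand $\Omega(\omega_k)$ then accounts for the whole kernel. Hence it has rank $n-d-1$, and $\sigma_e\omega_{k,e}>0$ for all $e\in F$. This proves condition 1 for the configurations $p^{(k)}$ defined by (4), once $k$ is large.

Condition 2 holds at $p$, since otherwise $P(I+tC)P^{\mathsf T}$ would be a second PSD solution of $A(X)=b$ for small $t\ne0$. Condition 2 asserts the injectivity of a linear map that depends continuously on the configuration. It therefore holds at $p^{(k)}$ for large $k$, and these configurations also span $\mathbb R^d$.

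For generic $p$, add the inequalities $\sigma_e\omega_e>0$ for $e\in F$ to the definition of $T$, and repeat the last paragraph of Section 3. ∎

### Strict complementarity

The next statement contains Theorems 3 and 3′ of [9]. The reduction to a feasibility problem, and the final combination of two dual matrices, are taken from there.

**Theorem 4.** *Let a subspace $L\subset\mathbb S^N$ and a matrix $\beta\in\mathbb S^N$ be defined over a field $K\subset\mathbb R$. Let $X_0\succeq0$ have rank $r$, and assume the following.*

* *(Uniqueness.) $X_0$ is the only minimizer of $\langle\beta,X\rangle$ over PSD matrices $X\in X_0+L$.*
* *(No gap.) Some PSD $Z_0\in\beta+L^\perp$ satisfies $\langle Z_0,X_0\rangle=0$.*
* *(Genericity.) Every polynomial over $K$ that vanishes at $X_0$ vanishes on all PSD matrices of rank $r$.*

*Then some PSD $Z\in\beta+L^\perp$ satisfies $ZX_0=0$ and has rank $N-r$.*

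*Proof.* Choose a linear map $A$, defined over $K$, with kernel $L\cap\beta^\perp$. Then $X_0$ is the only PSD solution of $A(X)=A(X_0)$, and the image of $A^*$ is $L^\perp+\mathbb R\beta$. Let $T'$ be the set of $X\in\mathbb S^N$ annihilated by some PSD matrix of rank $N-r$ in this image. Lemma 2 gives PSD matrices $X_k\in T'$ of rank $r$ that converge to $X_0$.

By Tarski–Seidenberg, membership in $T'$ is determined by the signs of finitely many polynomials over $K$. Those that vanish at $X_0$ also vanish at every $X_k$. The others have the same sign at $X_0$ as at $X_k$ for large $k$. Hence $X_0\in T'$. That is, for some real $t$ there is a PSD matrix $Z'\in t\beta+L^\perp$ of rank $N-r$ with $Z'X_0=0$.

Take $s>|t|$ and put $Z=(Z'+sZ_0)/(t+s)$. This matrix is PSD, lies in $\beta+L^\perp$, and has rank at least $N-r$. Since $ZX_0=0$, its rank is exactly $N-r$. ∎

## References

1. A. Y. Alfakih, *On dimensional rigidity of bar-and-joint frameworks*, Discrete Appl. Math. 155 (2007), 1244–1253.
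2. A. Y. Alfakih, *On the universal rigidity of generic bar frameworks*, Contrib. Discrete Math. 5 (2010), no. 1, 7–17.
3. E. Asplund, *A $k$-extreme point is the limit of $k$-exposed points*, Israel J. Math. 1 (1963), 161–162.
4. S. Basu, R. Pollack and M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed., Springer, 2006.
5. A. Brøndsted and R. T. Rockafellar, *On the subdifferentiability of convex functions*, Proc. Amer. Math. Soc. 16 (1965), 605–611.
6. B. Chen, R. Connelly, S. J. Gortler, A. Nixon and L. Theran, *Universal rigidity of ladders on the line*, arXiv:2207.08763.
7. R. Connelly, *Rigidity and energy*, Invent. Math. 66 (1982), 11–33.
8. R. Connelly and S. J. Gortler, *Iterative universal rigidity*, Discrete Comput. Geom. 53 (2015), 847–877.
9. S. J. Gortler and D. P. Thurston, *Characterizing the universal rigidity of generic frameworks*, Discrete Comput. Geom. 51 (2014), 1017–1036; arXiv:1001.0172.
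10. J.-J. Moreau, *Décomposition orthogonale d'un espace hilbertien selon deux cônes mutuellement polaires*, C. R. Acad. Sci. Paris 255 (1962), 238–240.
11. R. Oba and S. Tanigawa, *Characterizing the universal rigidity of generic tensegrities*, Math. Program. 197 (2023); arXiv:2004.14718.
12. A. M.-C. So and Y. Ye, *Theory of semidefinite programming for sensor network localization*, Math. Program. 109 (2007), 367–384.
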